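\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Uniform subconvexity by H\"older's inequality]
{Uniform subconvexity for Rankin--Selberg $L$-functions by H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Hecke--Maass cusp form for $\mathrm{SL}_2(\Z)$ with spectral
parameter $\mu_f$, and fix a holomorphic or Maass cusp form $g$ for the same
group. We give a short proof that
$$
L(1/2+it,f\otimes g)\ll_{g,\eps}(\mu_f+|t|)^{7/8+\eps}
$$
for all real $t$. This contains a theorem of Q.~Sun, who obtained the exponent
$9/10$. The proof applies H\"older's inequality to a Rankin--Selberg integral.
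It needs no $\delta$-method, summation formula, trace formula or stationary
phase analysis.
\end{abstract}

\maketitle

\section{Introduction}

On the critical line, an $L$-function of analytic conductor $\mathcal{Q}$ obeys
the convexity bound $\mathcal{Q}^{1/4+\eps}$, and the subconvexity problem asks
for a smaller exponent. For Rankin--Selberg $L$-functions on
$\mathrm{GL}_2\times\mathrm{GL}_2$ this problem has been attacked with moments,
with periods and with the circle method (see \cite{JM}, \cite{BR2}, \cite{MV},
\cite{BJN}, \cite{S}, \cite{HY}). When two archimedean parameters vary
independently, much of the work usually goes into uniform asymptotics for
oscillatory integrals. Our purpose is to show that they can be avoided.

Let $f$ be a Hecke--Maass cusp form for $\mathrm{SL}_2(\Z)$ with Hecke
eigenvalues $\lambda_f(m)$ and Laplace eigenvalue $1/4+\mu_f^2$, where
$\mu_f>0$. Fix a holomorphic or Maass cusp form $g$ for $\mathrm{SL}_2(\Z)$, and
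denote its normalized Fourier coefficients by $\lambda_g(m)$. For
$\mathrm{Re}(s)>1$ put
$$
L(s,f\otimes g)=\zeta(2s)\sum_{m\geq1}\frac{\lambda_f(m)\lambda_g(m)}{m^s}.
$$
At $s=1/2+it$ the convexity bound reads
$(\mu_f+|t|)^{1/2+\eps}(1+|\mu_f-|t||)^{1/2}$. The estimates of Jutila and
Motohashi \cite{JM} give $(\mu_f+|t|)^{3/4+\eps}$ or better, provided that
$|t|\ll\mu_f^{3/2-\eps}$. With no restriction on $t$ and $\mu_f$, Sun \cite{S}
proved
\begin{equation}\label{sun}
L(1/2+it,f\otimes g)\ll_{g,\eps}(\mu_f+|t|)^{9/10+\eps}.
\end{equation}
We prove \eqref{sun} in the following sharper form.

\begin{theorem}\label{main}
For every $f$ as above and every real $t$,
$$
L(1/2+it,f\otimes g)\ll_{g,\eps}
(\mu_f+|t|)^{1/2+\eps}\bigl(1+\bigl|\mu_f-|t|\bigr|\bigr)^{3/8}
\ll(\mu_f+|t|)^{7/8+\eps}.
$$
\end{theorem}

The argument in \cite{S} combines the Duke--Friedlander--Iwaniec
$\delta$-method, two Voronoi summations, Poisson summation and several
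stationary phase expansions, and it treats small moduli separately. We keep only
its standard starting point, namely the approximate functional equation and the
Rankin--Selberg bound. The one further result that we quote is the basic theory
of the Kirillov model. The saving comes from two $L^4$ estimates, each proved by
integration by parts, and neither involves the coefficients of $f$.

Several ideas are borrowed. Estimating periods with well chosen vectors is the
method of Bernstein and Reznikov \cite{BR1,BR2} and of Venkatesh \cite{V}.
Pairing bump functions in the Kirillov model with an Eisenstein series whose
datum is concentrated in the lower triangular direction comes from Michel and
Venkatesh \cite[\S3.6]{MV}, who proved subconvexity in all aspects with a small
saving. Our bumps are narrower, like the localized vectors of Nelson and
Venkatesh \cite{NV}. The closest precedent for our main $L^4$ estimate,
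Lemma~\ref{horocycle}, is the bound of Bernstein and Reznikov for the
$L^4$-norms of the weight vectors in a fixed representation
\cite[Theorem 2.1]{BR1}, which they obtain from trilinear functionals and Airy
integrals. Our proof instead adapts the classical $L^4$ argument for Fourier
restriction to a plane curve \cite{F,CS,Z}. The twisted horocycle integrals in
that lemma were bounded pointwise in \cite{V} and \cite{FFT}.

Better exponents are known in neighbouring problems, by much longer spectral
arguments. For fixed $f$ and $g$, Blomer, Jana and Nelson \cite{BJN} reach
$(1+|t|)^{2/3+\eps}$. For $t=0$ with both forms varying, Xu \cite{X} has a
Burgess-type bound, which uses the $L^4$-norm of a varying Maass form, and Wang
\cite{W} has the Weyl bound in the generic range.

\medskip
Section \ref{outline} explains the argument in the generic case, and Section
\ref{prelim} lists the facts that we quote. Theorem \ref{main} is deduced from
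the two $L^4$ estimates in Section \ref{proof}, and these are proved in Section
\ref{integrals}.

\bigskip
\noindent{\bf Notation.}
We write $e(x)=e^{2\pi ix}$ and $\widehat w(z)=\int_\R w(x)e(-xz)\,\dd x$. The
small positive number $\eps$ may change from line to line. Constants in $\ll$
and $O$ are allowed to depend on $\eps$ and $g$, but never on $f$ or $t$. We set
$$
T=\mu_f+|t|,\qquad K=\bigl|\mu_f-|t|\bigr|^{1/2},
$$
so that $T\gg1$, $K^2\leq T$ and $|\mu_f^2-t^2|=TK^2$.

\section{Outline of the proof}\label{outline}

This section is only a guide, and it ignores factors $T^\eps$. Suppose that
$K^2\asymp T$. The task is to improve on the trivial bound $T^2$ for
$$
\mathcal{S}=\sum_{m\asymp T^2}\lambda_f(m)\lambda_g(m)m^{-it}.
$$
Take automorphic forms $\phi$ and $\psi$ on
$\mathrm{PSL}_2(\Z)\backslash\mathrm{PSL}_2(\R)$, in the representations of $f$
and $g$, whose Kirillov functions are bumps of width $1/K$ at $y=1$, the first
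one multiplied by $y^{-it}$. Both have $L^2$-norm about $K^{-1/2}$. By
Parseval's identity, $\mathcal{S}/K$ is an integral of $\phi\overline\psi$ over
closed horocycles. Along the opposite horocycle flow, $\phi\overline\psi$
behaves like a single exponential for a time $1/(TK)$. Thickening in that
direction and folding up, we get
$$
\mathcal{S}\approx TK^2\int\phi\,\overline\psi\,E,
$$
where $E$ is an incomplete Eisenstein series.

At each point, $E$ is an exponential sum with $O(K)$ well spaced frequencies.
Hence $\|E\|_\infty\ll K$ and $\|E\|_2\ll K^{1/2}$, and so
$\|E\|_4\ll K^{3/4}$. The form $\psi$ is a twisted average of one fixed function
over horocycle arcs of length $K$. Such averages have square-root cancellation
in $L^4$, that is, $\|\psi\|_4\ll K^{-1/2}$. H\"older's inequality now gives
$$
\mathcal{S}\ll TK^2\,\|\phi\|_2\|\psi\|_4\|E\|_4\ll TK^{7/4}\asymp T^{15/8},
$$
which corresponds to $L(1/2+it,f\otimes g)\ll T^{7/8}$.

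\section{Preliminaries}\label{prelim}

The form $g$ is a finite linear combination of Hecke eigenforms, and
$L(s,f\otimes g)$ is linear in $g$. We therefore assume that $g$ is a Hecke
eigenform with $\lambda_g(1)=1$. In particular $\lambda_g(m)$ is real.

\subsection{Rankin--Selberg $L$-functions}
We have $\sum_{m\leq x}|\lambda_f(m)|^2\ll x(x\mu_f)^\eps$ by
\cite[Proposition 19.6]{DFI}. Together with the corresponding bound for $g$,
this gives
\begin{equation}\label{RS}
\sum_{m\leq x}|\lambda_f(m)\lambda_g(m)|\ll x(xT)^\eps.
\end{equation}
The analytic conductor of $L(1/2+it,f\otimes g)$ is $\asymp T^2(1+K^2)^2$. The
approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} and a
smooth partition of unity yield
\begin{equation}\label{AFE}
L(1/2+it,f\otimes g)\ll
T^\eps\Bigl(1+\sup_{N,V}\frac{|\mathcal{S}(N)|}{N^{1/2}}\Bigr),
\end{equation}
where
$$
\mathcal{S}(N)=\sum_{m\geq1}\lambda_f(m)\lambda_g(m)m^{-it}V\Bigl(\frac mN\Bigr).
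$$
The supremum is over $1/2\leq N\leq T^{1+\eps}(1+K^2)$ and over smooth $V$
supported in $[1,2]$ with $|V|,|V'|\leq1$. (The factor $\zeta(2s)$ costs a
logarithm. A polar term occurs only if $f=g$, and it is then $O(1)$.)

\subsection{The group $\mathrm{PSL}_2(\R)$}
Let $G=\mathrm{PSL}_2(\R)$, $\Gamma=\mathrm{PSL}_2(\Z)$ and
$M=\Gamma\backslash G$. Put
$$
X=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
H=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\qquad
Y=\begin{pmatrix}0&0\\1&0\end{pmatrix},
$$
and $n(x)=\exp(xX)$, $a(y)=\exp(H\log y)$, $\bar n(u)=\exp(uY)$. Every $h\in G$
with nonzero lower right entry is uniquely of the form
\begin{equation}\label{coords}
h=n(x)a(y)\bar n(u),\qquad x,u\in\R,\quad y>0,
\end{equation}
and its bottom row is then $\pm y^{-1/2}(u,1)$. We use the Haar measure
$\dd h=y^{-2}\,\dd x\,\dd y\,\dd u$. It induces a finite, right invariant measure
on $M$, and $\|\cdot\|_p$ is the norm of $L^p(M)$.

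An element $Z$ of the Lie algebra acts on functions by
$Z\varphi(h)=\frac{\dd}{\dd s}\varphi(h\exp(sZ))|_{s=0}$. Let $\mathcal{B}$ be
the space of smooth functions on $M$ that are bounded, as is each of their
iterated derivatives. By invariance of the measure,
\begin{equation}\label{parts}
\int_M Z\varphi\,\dd h=0\qquad(\varphi\in\mathcal{B}).
\end{equation}
Write $\varphi_x(h)=\varphi(hn(Kx))$. Matrix multiplication gives
$n(-s)Hn(s)=H+sX$ and $n(-s)Yn(s)=Y-2sH-s^2X$. Therefore
\begin{equation}\label{Ad}
\begin{aligned}
\partial_x\varphi_x&=K(X\varphi)_x,\\
H\varphi_x&=(H\varphi)_x+Kx(X\varphi)_x,\\
Y\varphi_x&=(Y\varphi)_x-2Kx(H\varphi)_x-K^2x^2(X\varphi)_x.
\end{aligned}
\end{equation}

\subsection{The Kirillov model}

\begin{lemma}\label{kirillov}
For $F\in\{f,g\}$ there is a linear map $W\mapsto\phi_{F,W}$ from
$C_c^\infty(0,\infty)$ to $\mathcal{B}$ such that
\begin{equation}\label{fourier}
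\phi_{F,W}(n(x)a(y))=\sum_{m\geq1}\frac{\lambda_F(m)}{\sqrt m}W(my)e(mx).
\end{equation}
Moreover
\begin{equation}\label{norm}
\|\phi_{f,W}\|_2^2\ll\mu_f^\eps\int_0^\infty|W(y)|^2\frac{\dd y}{y},
\end{equation}
and $Y\phi_{f,W}=\phi_{f,W^*}$, where
\begin{equation}\label{Yaction}
W^*(y)=\frac{i}{2\pi}\Bigl(yW''(y)+\frac{1/4+\mu_f^2}{y}W(y)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Identify $M$ with $\mathrm{PGL}_2(\Z)\backslash\mathrm{PGL}_2(\R)$. In the
cuspidal representation generated by $F$, let $\phi_{F,W}$ be the unique smooth
vector whose Kirillov function is $W$, extended by zero to $y<0$. The statements
\eqref{fourier} and \eqref{norm} are standard and can be found in
\cite[\S2.1]{BH}; for the boundedness of smooth vectors see \cite[\S2.3]{BH}.
On Kirillov functions $X$ acts by $2\pi iy$ and $H$ by $y\,\dd/\dd y$. In the
representation of $f$ the Casimir operator $H^2-H+XY$ is the scalar
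$-(1/4+\mu_f^2)$. Hence $y^2W''+2\pi iyW^*=-(1/4+\mu_f^2)W$, which is
\eqref{Yaction}.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{Reduction}
By \eqref{AFE} it is enough to show that
\begin{equation}\label{goal}
N^{-1/2}\mathcal{S}(N)\ll T^{1/2+\eps}(1+K)^{3/4}.
\end{equation}
If $K\leq2$ or $N\leq TK$, this follows from \eqref{RS}. From now on we assume
\begin{equation}\label{range}
K\geq2,\qquad TK\leq N\ll T^{1+\eps}K^2.
\end{equation}
Put
$$
\xi=\frac{\mu_f^2-t^2}{2\pi},\qquad\delta=\frac1{TK},\qquad R=N\delta.
$$
Then $|\xi|=TK^2/(2\pi)$, and \eqref{range} gives $R\geq1$ and
$N\ll T^\eps|\xi|$.

\subsection{Choice of test vectors}
Fix an even function $w\geq0$ in $C_c^\infty(-1/2,1/2)$, not identically zero.
Its Fourier transform is real and even, and is positive on $[-1/2,1/2]$. So we
may scale $w$ to have $\int_\R w\widehat w=1$.

For the form $f$ we take
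$$
\phi=\phi_{f,W},\qquad W(y)=y^{-it}w(K(y-1)).
$$
By \eqref{Yaction}, with $w,w',w''$ evaluated at $K(y-1)$,
$$
W^*(y)=\frac{iy^{-it}}{2\pi}
\Bigl(\frac{2\pi\xi+1/4+it}{y}\,w-2itKw'+K^2yw''\Bigr).
$$
Both $W$ and $W^*$ are supported in $|y-1|\leq1/(2K)$, and there
$W^*-i\xi W\ll|\xi|/K+TK+K^2\ll TK$. Thus \eqref{norm} gives
\begin{equation}\label{phi}
\|\phi\|_2\ll T^\eps K^{-1/2},\qquad
\|(Y-i\xi)\phi\|_2\ll T^{1+\eps}K^{1/2}.
\end{equation}

For the form $g$ we use a twisted horocycle integral. Given
$\omega\in C_c^\infty(-1,1)$ and $\varphi\in\mathcal{B}$, define
$$
A(\omega,\varphi)(h)=\int_\R\omega(x)e(-Kx)\varphi(hn(Kx))\,\dd x.
$$
The following estimate is proved in Section \ref{integrals}.

\begin{lemma}\label{horocycle}
We have $\|A(\omega,\varphi)\|_4\ll_{\omega,\varphi,\eps}K^{-1/2+\eps}$.
\end{lemma}

Fix $W_0\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/2,2]$, and take
$$
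\psi=A(w,\varphi),\qquad\varphi=\phi_{g,W_0}.
$$
Here $\varphi$ depends only on $g$. By \eqref{Ad},
$$
Y\psi=A(w,Y\varphi)-2KA(xw,H\varphi)-K^2A(x^2w,X\varphi),
$$
so Lemma \ref{horocycle} gives
\begin{equation}\label{psi}
\|\psi\|_4\ll K^{-1/2+\eps},\qquad\|Y\psi\|_4\ll K^{3/2+\eps}.
\end{equation}

\subsection{Expressing the sum as a period}
Since $a(y)n(s)=n(ys)a(y)$, it follows from \eqref{fourier} that
$$
\psi(n(x)a(y))=\sum_{m\geq1}\frac{\lambda_g(m)}{\sqrt m}
W_0(my)\,\widehat w(K(my-1))\,e(mx).
$$
Let $\Phi=\phi\overline\psi$. As $W_0=1$ on the support of $W$, orthogonality
gives
$$
\int_0^1\Phi(n(x)a(y))\,\dd x
=\sum_{m\geq1}\frac{\lambda_f(m)\lambda_g(m)}{m}(my)^{-it}
(w\widehat w)(K(my-1)).
$$
Now consider
$$
\mathcal{P}=\int_0^\infty\!\!\int_0^1\Phi(n(x)a(y))\,y^{it}
V\Bigl(\frac1{Ny}\Bigr)\frac{\dd x\,\dd y}{y^2}.
$$
Substituting $my=1+z/K$ in the $m$-th term, we find
$$
K\mathcal{P}=\sum_{m\leq3N}\lambda_f(m)\lambda_g(m)m^{-it}
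\int_\R(w\widehat w)(z)\,V\Bigl(\frac{m/N}{1+z/K}\Bigr)\frac{\dd z}{(1+z/K)^2}.
$$
The inner integral equals $V(m/N)+O(1/K)$. Hence, by \eqref{RS},
\begin{equation}\label{SP}
\mathcal{S}(N)=K\mathcal{P}+O(T^\eps N/K).
\end{equation}

We next turn $\mathcal{P}$ into an integral over $M$. For $j=0,1$ let
$\chi_j(u)=(1-u/\delta)^j$ on $[0,\delta]$, and $\chi_j(u)=0$ elsewhere.
Integrating the derivative of $(1-u/\delta)e^{-i\xi u}\Phi(h\bar n(u))$ over
$0\leq u\leq\delta$, we obtain
\begin{equation}\label{FTC}
\Phi(h)=\int_\R e^{-i\xi u}
\Bigl(\delta^{-1}\chi_0(u)\,\Phi-\chi_1(u)\,(Y-i\xi)\Phi\Bigr)(h\bar n(u))\,\dd u.
\end{equation}
In the coordinates \eqref{coords}, define
$$
\Psi_j(n(x)a(y)\bar n(u))=y^{it}V\Bigl(\frac1{Ny}\Bigr)\chi_j(u)e^{-i\xi u},
$$
and set $\Psi_j=0$ on the rest of $G$. With $\Gamma_\infty=\{n(m):m\in\Z\}$,
form the incomplete Eisenstein series
$$
E_j(h)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Psi_j(\gamma h).
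$$
Inserting \eqref{FTC} into the definition of $\mathcal{P}$ gives the integral of
$\delta^{-1}\Phi\cdot\Psi_0-(Y-i\xi)\Phi\cdot\Psi_1$ over
$\Gamma_\infty\backslash G$. We fold this up to $M$ and use the Leibniz rule:
\begin{equation}\label{period}
\mathcal{P}=\delta^{-1}\int_M\phi\,\overline\psi\,E_0
-\int_M\bigl((Y-i\xi)\phi\bigr)\,\overline\psi\,E_1
-\int_M\phi\,\overline{Y\psi}\,E_1.
\end{equation}
Our second $L^4$ estimate is also proved in Section \ref{integrals}.

\begin{lemma}\label{eisenstein}
Under the assumption \eqref{range}, we have $\|E_j\|_4\ll T^\eps R^{3/4}$ for
$j=0,1$.
\end{lemma}

\subsection{Conclusion}
Apply H\"older's inequality with exponents $2,4,4$ to each integral in
\eqref{period}. By \eqref{phi}, \eqref{psi} and Lemma \ref{eisenstein},
$$
\mathcal{P}\ll T^\eps\bigl(TK\cdot K^{-1/2}K^{-1/2}+TK^{1/2}K^{-1/2}
+K^{-1/2}K^{3/2}\bigr)R^{3/4}\ll T^{1+\eps}R^{3/4}.
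$$
Since $R=N/(TK)$ and $N\ll T^{1+\eps}K^2$, it follows from \eqref{SP} that
$$
N^{-1/2}\mathcal{S}(N)\ll T^\eps\bigl((NTK)^{1/4}+N^{1/2}/K\bigr)
\ll T^{1/2+\eps}K^{3/4}.
$$
This is \eqref{goal}, and Theorem \ref{main} follows.

\section{Estimation of integrals}\label{integrals}

\begin{proof}[Proof of Lemma \ref{horocycle}]
For $\mathbf{x}\in\R^4$ and $j\geq1$ put $p_j=x_1^j+x_2^j-x_3^j-x_4^j$.
Expanding the fourth power, we have
\begin{equation}\label{fourth}
\|A(\omega,\varphi)\|_4^4
=\int_M\int_{[-1,1]^4}b(h,\mathbf{x})\,e(-Kp_1)\,\dd\mathbf{x}\,\dd h,
\end{equation}
where
$$
b(h,\mathbf{x})=\prod_{k=1,2}\omega(x_k)\varphi_{x_k}(h)
\prod_{k=3,4}\overline{\omega(x_k)\varphi_{x_k}(h)}.
$$
We shall integrate by parts with the two real vector fields
$$
D_1=\sum_{k=1}^4x_k\frac{\partial}{\partial x_k}-H,\qquad
D_2=\sum_{k=1}^4x_k^2\frac{\partial}{\partial x_k}+\frac1KY.
$$
By \eqref{parts}, their transposes are $-D_1-4$ and $-D_2-2\sum_kx_k$. No
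boundary terms will arise, since $\omega$ has compact support in $(-1,1)$.

Call a function on $M\times[-1,1]^4$ \emph{tame} if it, and each of its iterated
derivatives under $D_1$ and $D_2$, is bounded independently of $K$. Sums and
products of tame functions are tame. The two fields are chosen so that the large
terms in \eqref{Ad} cancel:
$$
(x\partial_x-H)\varphi_x=-(H\varphi)_x,\qquad
(x^2\partial_x+K^{-1}Y)\varphi_x=K^{-1}(Y\varphi)_x-2x(H\varphi)_x.
$$
These identities can be iterated, because $H\varphi$ and $Y\varphi$ again lie in
$\mathcal{B}$. Hence $b$ is tame.

For the phase, note that $D_1p_j=jp_j$ and $D_2p_j=jp_{j+1}$. Put
$$
Q=(1+K^2p_1^2+K^2p_2^2)^{1/2},\qquad q_0=\frac1Q,\qquad
q_j=\frac{Kp_j}{Q}\quad(j\geq1).
$$
The power sum $x^j+y^j$ is a polynomial in $x+y$ and $x^2+y^2$. By the mean
value theorem, $p_j\ll_j|p_1|+|p_2|$ on $[-1,1]^4$, so $q_j\ll_j1$. Furthermore
$$
\frac{D_1Q}{Q}=q_1^2+2q_2^2,\qquad\frac{D_2Q}{Q}=q_1q_2+2q_2q_3.
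$$
It follows that $D_1q_j$ and $D_2q_j$ are polynomials in $q_0,q_1,q_2,\dots$
with integer coefficients. Therefore every $q_j$ is tame, and so are $D_1Q/Q$
and $D_2Q/Q$.

The operator
$$
\mathcal{L}=\frac1Q\Bigl(q_0+\frac{i}{2\pi}(q_1D_1+q_2D_2)\Bigr)
$$
fixes $e(-Kp_1)$. By what we have just shown, its transpose maps $Q^{-\ell}$
times a tame function to $Q^{-\ell-1}$ times a tame function. Two integrations
by parts in \eqref{fourth} thus give
$$
\|A(\omega,\varphi)\|_4^4\ll\int_{[-1,1]^4}Q^{-2}\,\dd\mathbf{x}.
$$

Finally, we have $Q\geq K|p_1|$, and the identity
$$
2(x_1-x_3)(x_2-x_3)=(x_1+x_2-x_3+x_4)p_1-p_2
$$
shows that also $Q\gg K|(x_1-x_3)(x_2-x_3)|$. As $Q\geq1$, we deduce
$$
Q^{-2}\leq Q^{-2+2\eps}\ll
K^{-2+2\eps}\,\bigl|p_1(x_1-x_3)(x_2-x_3)\bigr|^{-1+\eps}.
$$
The linear forms $p_1$, $x_1-x_3$ and $x_2-x_3$ are independent, so the last
factor is integrable over $[-1,1]^4$. Hence
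$\|A(\omega,\varphi)\|_4^4\ll K^{-2+2\eps}$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{eisenstein}]
This is the usual spacing argument of the large sieve. Fix $h\in G$, and let
$y_\gamma,u_\gamma$ be the coordinates $y,u$ of $\gamma h$ in \eqref{coords},
when these exist. Since $a(y)\bar n(u)a(r)=a(ry)\bar n(ru)$, we have
\begin{equation}\label{Esum}
E_j(ha(r))=r^{it}\sum_{\gamma}y_\gamma^{it}\,
V\Bigl(\frac1{Nry_\gamma}\Bigr)\chi_j(ru_\gamma)\,e^{-i\xi ru_\gamma}.
\end{equation}
For $1\leq r\leq2$, only the cosets with $y_\gamma\geq1/(4N)$ and
$0\leq u_\gamma\leq\delta$ can contribute.

If $\gamma$ and $\gamma'$ lie in different cosets of $\Gamma_\infty$, the
determinant of their bottom rows is a nonzero integer. Right multiplication by
$h$ preserves this determinant, so
$|u_\gamma-u_{\gamma'}|\geq(y_\gamma y_{\gamma'})^{1/2}$. The relevant points
$u_\gamma$ are therefore $1/(4N)$-separated in $[0,\delta]$, and there are at
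most $1+4R\leq5R$ of them. Taking $r=1$, we get
$$
\|E_j\|_\infty\leq5R.
$$

As a function of $r\in[1,2]$, each weight
$V(1/(Nry_\gamma))\chi_j(ru_\gamma)$ is bounded by $1$ and has total variation
$O(1)$. Expand the absolute square of \eqref{Esum} and integrate each
off-diagonal term by parts once. This gives
$$
\int_1^2|E_j(ha(r))|^2\,\dd r
\ll R+\sum_{\gamma\neq\gamma'}\frac{1}{|\xi|\,|u_\gamma-u_{\gamma'}|}
\ll R\Bigl(1+\frac{N}{|\xi|}\log2R\Bigr)\ll T^\eps R,
$$
uniformly in $h$. Integrating over $h\in M$ and using the invariance of the
measure, we obtain $\|E_j\|_2^2\ll T^\eps R$. Consequently
$\|E_j\|_4^4\leq\|E_j\|_\infty^2\|E_j\|_2^2\ll T^\eps R^3$.
\end{proof}

\end{document}
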